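\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ov}{\overline}
\newcommand{\cone}[1]{\langle #1\rangle}

\title{On the log-concavity of independence polynomials of caterpillars and other concatenations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Wang and Zhu factorized the independence polynomial of a path carrying
the same rooted graph at every vertex, and deduced log-concavity for
regular caterpillars. We prove log-concavity when the rooted graphs vary
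freely within a large class and the path is replaced by a more general
claw-free graph. In particular, every caterpillar has a log-concave
independence polynomial. Examples show that this does not extend to
lobsters, or to concatenations of arbitrary claw-free graphs.
\end{abstract}

\section{Introduction}
\hspace*{\parindent}
Graphs in this paper are finite and simple. For a graph $G$, write
$i_k(G)$ for the number of $k$-element sets of vertices that span no
edge. These are the {\it independent sets} of size $k$, and
$$I(G;x)=\sum_{k\ge 0}i_k(G)x^k$$
is the {\it independence polynomial} of $G$. A graph is {\it claw-free}
if it has no induced $K_{1,3}$. A {\it caterpillar} is a tree obtained
from a path, its {\it spine}, by attaching any number of leaves, possibly
none, to each vertex.

We call a polynomial $f_0+f_1x+\cdots+f_dx^d$ {\it log-concave} if its
coefficients are positive and $f_k^2\ge f_{k-1}f_{k+1}$ for $0<k<d$.
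The coefficients are then {\it unimodal}: they first weakly increase and
then weakly decrease. By Newton's inequalities~\cite{HLP52}, a polynomial
with positive coefficients and only real zeros is log-concave.

Hamidoune~\cite{Ham90} proved that $I(G;x)$ is log-concave when $G$ is
claw-free, and Chudnovsky and Seymour~\cite{CS07} proved that its zeros
are then real. For trees, Alavi, Malde, Schwenk and
Erd\H{o}s~\cite{AMSE87} asked whether $I(G;x)$ is always unimodal. Fang
et al.~\cite{FLNYZ} recently proved this for all sufficiently large
forests, and computer-assisted proofs for all forests have been
announced~\cite{ZL26,LVZ26}. Log-concavity is a different matter, since
it fails for some trees~\cite{KL25,Gal25}. It is known for spiders (Li,
Li, Yang and Zhang~\cite{LLYZ}), for well-covered forests
(Levit~\cite{Lev26b}), and for graphs produced by certain edge
replacements~\cite{BH25,LT26}. For large forests it is known on an
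initial segment of the coefficients~\cite{FLNYZ,Lev26a}.

Caterpillars have been studied one family at a time. Z.-F.
Zhu~\cite{Zhu07} treated those with one or two leaves at every spine
vertex. Wang and B.-X. Zhu~\cite{WZ11} factorized the independence
polynomial of a path with a copy of one fixed rooted graph glued at each
vertex, and so obtained log-concavity for caterpillars with a constant
number of leaves. Rooted products of other graphs with a fixed rooted
graph are treated in \cite{Ros10,ZW20}. Galvin and Hilyard~\cite{GH18}
obtained log-concavity when two numbers of leaves alternate along the
spine. Bahls, Ethridge and Szabo~\cite{BES18} proved unimodality under
ordering and growth conditions on the numbers of leaves. In May 2026 even
unimodality was recorded as open for general caterpillars~\cite{DHP26}.
That now falls under the forest theorems just mentioned, but
log-concavity does not, and we know of no earlier proof of it; see the
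account in \cite{Lev26a}.

The aim of this paper is to remove all regularity from the construction
of Wang and Zhu. Our main result, Theorem~\ref{thm-main}, gives
log-concavity when different rooted graphs are glued to the vertices of a
path, or to a suitable set of vertices of a claw-free graph. It contains
Hamidoune's theorem and the log-concavity of all caterpillars. The proof
uses no computer calculation and none of the results on forests. We also
give examples that limit how far the class of rooted graphs can be
enlarged.

\section{Lemmas}
\hspace*{\parindent}
This section turns log-concavity into membership in a convex cone, and
proves the positivity statement for paths on which everything else rests.

We work in the ring $\mathbb{R}[z,q,q^{-1}]$, where a bar denotes the
substitution $q\mapsto q^{-1}$. Put
$$\chi_k=q^k+q^{k-2}+\cdots+q^{-k}\quad(k\ge 0),\qquad
\chi_{-1}=0,\qquad \chi=\chi_1.$$
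Let $\U$ be the set of finite nonnegative linear combinations of the
linearly independent elements $z^i\chi_k$, where $i,k\ge 0$. Since
$\chi_k\chi_l=\chi_{k+l}+\chi_{k+l-2}+\cdots+\chi_{|k-l|}$, the set $\U$
is closed under products as well as sums. For a polynomial $f(x)$ put
$$f^*=f(zq)f(z/q).$$

The first lemma says that log-concavity is Schur positivity in two
variables. This point of view comes from Stanley~\cite{Sta98}, and was
applied to the log-concavity of trees in \cite{LLYZ}.
\begin{lem}\label{lem-LC}
A polynomial $f$ with positive coefficients is log-concave if and only if
$f^*\in\U$.
\end{lem}
\begin{proof}
Let $f=\sum_{k=0}^df_kx^k$, with $f_k=0$ for other $k$. Comparing
coefficients gives
$$f^*=\sum_{k\ge l\ge 0}(f_kf_l-f_{k+1}f_{l-1})\,z^{k+l}\chi_{k-l}.$$
If $f^*\in\U$, the terms with $k=l$ show that $f$ is log-concave.
Conversely, if $f$ is log-concave then the ratios $f_{k+1}/f_k$ are
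nonincreasing, so all the coefficients above are nonnegative.
\end{proof}

Let $\cP$ be the set of polynomials $\prod_{i=1}^d(1+r_ix)$ with
$d\ge 0$, all $r_i>0$, and $r_1+\cdots+r_d\ge d$. It contains $1$ and is
closed under products.
\begin{lem}\label{lem-P}
If $p=\sum_{k=0}^de_kx^k\in\cP$, then
$p^*-\sum_{k=1}^dke_kz^{k+1}\chi^{k-1}\in\U$.
\end{lem}
\begin{proof}
We have $p^*=\prod_{i=1}^d(1+r_iz\chi+r_i^2z^2)$, and every term in the
expansion of this product lies in $\U$. Fix $1\le k\le d$. The terms that
use exactly one factor $r_i^2z^2$ and exactly $k-1$ factors $r_jz\chi$
add up to $z^{k+1}\chi^{k-1}\sum_ir_iw_i$, where
$$w_i=\sum_{J\ni i,\ |J|=k}\ \prod_{j\in J}r_j.$$
The difference $w_i-w_j$ is a nonnegative multiple of $r_i-r_j$, and
$\sum_iw_i=ke_k$. By Chebyshev's sum inequality~\cite{HLP52},
$$\sum_ir_iw_i\ge\frac1d\sum_ir_i\sum_iw_i\ge ke_k.\qedhere$$
\end{proof}

Next define Laurent polynomials $Y_n$ and $Z_n$ by
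$$Y_0=\frac13,\qquad Y_{n+1}=q\,(2Y_n+\ov{Y}_n),\qquad Z_n=Y_n+\ov{Y}_n.$$
Thus $Y_1=q$, $Z_0=2/3$ and $Z_1=\chi$. For $n\ge 1$, $Z_n$ is the
partition function of an Ising chain of $n$ spins in which equal
neighbors have weight $2$ and unequal neighbors have weight $1$. The
definition gives, for $n\ge 1$,
\begin{equation}\label{qY}
q\ov{Y}_n=Y_{n-1}+2\ov{Y}_{n-1},\qquad
2qY_n=Y_{n+1}-(Y_{n-1}+2\ov{Y}_{n-1}).
\end{equation}
Hence $2qZ_n=Y_{n+1}+Y_{n-1}+2\ov{Y}_{n-1}$. Adding the conjugate
identity, we get
\begin{equation}\label{rr-Z}
2\chi Z_n=Z_{n+1}+3Z_{n-1},\qquad n\ge 1.
\end{equation}
The next lemma is an instance of the positivity of connection
coefficients of orthogonal polynomials, and the argument is of the kind
used in that subject (see Szwarc~\cite{Szw92}).
\begin{lem}\label{lem-Z}
$Z_n\in\U$ for every $n\ge 0$.
\end{lem}
\begin{proof}
Write $Z_n=\sum_{k\ge 0}\zeta(n,k)\chi_k$ and put $\zeta(n,-1)=0$. We show
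by induction on $n\ge 1$ that
$$\zeta(n,k)\ge 0\quad\text{and}\quad 2\zeta(n,k+1)\ge 3\zeta(n-1,k)
\qquad\text{for all }k\ge 0.$$
This holds for $n=1$. If it holds for $n$, then (\ref{rr-Z}) and
$\chi\chi_k=\chi_{k+1}+\chi_{k-1}$ give
$$\zeta(n+1,k)=2\zeta(n,k-1)+2\zeta(n,k+1)-3\zeta(n-1,k)\ge 2\zeta(n,k-1)\ge 0$$
for all $k\ge 0$. This implies both inequalities for $n+1$.
\end{proof}

We now count pairs of independent sets with weights. Give each vertex $u$
of a graph $H$ a {\it weight}
$w_u=(w_u^0,w_u^+,w_u^-,w_u^2)\in\mathbb{R}[z,q,q^{-1}]^4$, and set
$$\Phi(H)=\sum_{(S,S')}\ \prod_{u\notin S\cup S'}w_u^0
\prod_{u\in S\setminus S'}w_u^+\prod_{u\in S'\setminus S}w_u^-
\prod_{u\in S\cap S'}w_u^2.$$
The sum is over all ordered pairs of independent sets of $H$, and the
superscripts on $w_u$ are labels. Note that $\Phi(H)$ is linear in each
$w_u$ and multiplicative over components. The following weights are
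called {\it elementary}:
\begin{gather*}
\varepsilon=(1,0,0,0),\qquad \delta=(0,0,0,1),\qquad \rho=(0,q,q^{-1},0),\\
\sigma_j=\big((j+1)\chi^j,\,q^{-j},\,q^j,\,0\big),\qquad j=0,1,2,\ldots.
\end{gather*}

The following lemma is the main step of the paper.
\begin{lem}\label{lem-path}
If $H$ is a path and each of its vertices has one of the weights
$\rho,\sigma_0,\sigma_1,\ldots$, then $\Phi(H)\in\U$.
\end{lem}
\begin{proof}
Let the path be $u_1u_2\cdots u_m$. Let $T_i=\Phi(u_1\cdots u_i)$, and let
$F_i$ be the part of this sum in which $u_i\notin S'$. Put
$(T_0,F_0)=(1,1)$. Interchanging $S$ and $S'$ conjugates every term, so
$\ov{F}_i$ is the part in which $u_i\notin S$. Define
$\mathbb{R}$-linear maps on pairs of Laurent polynomials by
\begin{gather*}
M(T,F)=(\chi T,\,qF),\qquad Q(T,F)=(T+F+\ov{F},\,T+\ov{F}),\\
R(T,F)=(q^{-1}F+q\ov{F},\,q\ov{F}).
\end{gather*}
Splitting the sum according to whether $u_{i+1}$ lies in $S$, in $S'$ or
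in neither, we find
\begin{equation}\label{step}
(T_{i+1},F_{i+1})=
\begin{cases}
R(T_i,F_i), & \text{if $u_{i+1}$ has weight $\rho$;}\\
QM^j\big((j+1)T_i,\,F_i\big), & \text{if $u_{i+1}$ has weight $\sigma_j$.}
\end{cases}
\end{equation}
We shall exhibit a convex cone that is preserved by all these steps.

For real $t,a,b$ and $n\ge 0$ write
$$[t,a,b]_n=(tZ_n,\ aY_n+b\ov{Y}_n),$$
and put $s=2b-a$. For every $n\ge 0$ we have
\begin{equation}\label{Q}
Q[t,a,b]_n=[t+a+b,\,t+b,\,t+a]_n.
\end{equation}
For $n\ge 1$, equations (\ref{qY}) and (\ref{rr-Z}) give
\begin{align}
2M[t,a,b]_n&=[t,a,0]_{n+1}+[3t,s,2s]_{n-1},\label{M}\\
2R[t,a,b]_n&=b\,[1,1,0]_{n+1}+(2a-b)\,[3,1,2]_{n-1}.\label{R}
\end{align}
For $n=0$ we have $[t,a,b]_0=\frac13(2t,\,a+b)$, and so
\begin{equation}\label{zero}
3M[t,a,b]_0=[2t,a+b,0]_1,\qquad 3R[t,a,b]_0=(a+b)\,[1,1,0]_1.
\end{equation}

For $\mathcal{K}\subseteq\mathbb{R}^3$, let $\cone{\mathcal{K}}$ be the
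set of finite nonnegative linear combinations of the pairs $[t,a,b]_n$
with $(t,a,b)\in\mathcal{K}$ and $n\ge 0$. Call
$$(t,a,0),\qquad (3t,s,2s),\qquad (2t,a+b,0)$$
the {\it successors} of $(t,a,b)$. By (\ref{M}) and (\ref{zero}), if all
three lie in $\mathcal{K}$, then $M[t,a,b]_n\in\cone{\mathcal{K}}$ for
every $n\ge 0$. We use the sets
\begin{align*}
\cC&=\{(t,a,b):\ 0\le b\le 2a,\ \ 3a\le 3t+b,\ \ a+b\le 3t\},\\
\cD&=\{(t,u,0):\ -t/4\le u\le t/2\}\cup\{(t,u,2u):\ -t/6\le u\le t/3\},\\
\cE&=\{(t,a,b):\ t\ge 0,\ \ t+4a\ge 0,\ \ t+2a+2b\ge 0,\ \ a\le t+2b\}.
\end{align*}
Every $(t,a,b)\in\cC$ satisfies
\begin{equation}\label{bounds}
t\ge 0,\qquad 0\le a\le 3t/2,\qquad 0\le a+b\le 3t,\qquad -t\le s\le 3t.
\end{equation}
Indeed, $3a\le 3t+b\le 6t-a$ gives $a\le 3t/2$, the inequality
$a\le t+b/3$ gives $s\ge -t$, and $s=(a+b)+(b-2a)\le 3t$. We need four
facts.

(a)\quad {\it $\cC\subseteq\cE$ and $\cD\subseteq\cE$.} This is immediate
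from the defining inequalities.

(b)\quad {\it $Q\cone{\cE}\subseteq\cone{\cC}$.} Let $(t,a,b)\in\cE$ and
$(t',a',b')=(t+a+b,t+b,t+a)$. Then the four numbers
\begin{align*}
4b'&=3t+(t+4a), & 2a'-b'&=t+2b-a,\\
3t'+b'-3a'&=t+4a, & 3t'-a'-b'&=t+2a+2b
\end{align*}
are nonnegative. So $(t',a',b')\in\cC$, and (\ref{Q}) applies.

(c)\quad {\it $M\cone{\cD}\subseteq\cone{\cD}$.} The successors of
$(t,u,0)$ are $(t,u,0)$, $(3t,-u,-2u)$ and $(2t,u,0)$. They lie in $\cD$
when $-t/4\le u\le t/2$. The successors of $(t,u,2u)$ are $(t,u,0)$,
$(3t,3u,6u)$ and $(2t,3u,0)$. They lie in $\cD$ when $-t/6\le u\le t/3$.

(d)\quad {\it $M^j[(j+1)t,a,b]_n\in\cone{\cE}$ whenever $(t,a,b)\in\cC$
and $j,n\ge 0$.} For $j=0$ this follows from (a). For $j=1$, the
successors of $(2t,a,b)$ are
$$(2t,a,0),\qquad (6t,s,2s),\qquad (4t,a+b,0),$$
and they lie in $\cE$ by (\ref{bounds}). Let $j\ge 2$. Increasing $t$
keeps a triple in $\cC$. Replacing $t$ by $(j+1)t/3$, it is therefore
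enough to treat $M^j[3t,a,b]_n$ with $(t,a,b)\in\cC$. The successors of
$(3t,a,b)$ are
$$(3t,a,0),\qquad (9t,s,2s),\qquad (6t,a+b,0),$$
and they lie in $\cD$ by (\ref{bounds}). Hence
$M^j[3t,a,b]_n\in\cone{\cD}\subseteq\cone{\cE}$ by (c) and (a).

By (d) and (b), the second step in (\ref{step}) preserves $\cone{\cC}$.
So does the first, by (\ref{R}) and (\ref{zero}), because $(1,1,0)$ and
$(3,1,2)$ lie in $\cC$ and $0\le b\le 2a$ on $\cC$. Finally
$(T_0,F_0)=\frac32[1,1,1]_0\in\cone{\cC}$. Thus
$(T_m,F_m)\in\cone{\cC}$, and $\Phi(H)=T_m$ is a nonnegative combination
of the $Z_n$. Lemma~\ref{lem-Z} completes the proof.
\end{proof}

\section{Main Results and Applications}
\hspace*{\parindent}
We first prove the main theorem and apply it to caterpillars and to
claw-free graphs. We then show that some natural extensions are false.

\subsection{Concatenation of Different Graphs}
\hspace*{\parindent}
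Let $H$ be a graph and $X\subseteq V(H)$. For each $v\in X$ let $G_v$ be a
graph with a root, these graphs being disjoint from each other and from
$H$. The {\it concatenation} of the $G_v$ along $H$ is obtained by
identifying each $v\in X$ with the root of $G_v$, which we also call $v$.
When $H$ is the path $P_n$, $X=V(H)$, and all the $G_v$ are copies of one
rooted graph, this is the $n$-concatenation of \cite{WZ11}.

Write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$.
For a graph $G$ with root $v$ put $A=I(G-v;x)$ and $B=I(G-N[v];x)$. We
call the rooted graph {\it admissible} if $A$ has only real zeros, $B$ is
log-concave, and
\begin{equation}\label{adm}
\frac{B}{A}=\sum_i\frac{c_i}{p_i}
\end{equation}
for finitely many numbers $c_i>0$ and divisors $p_i\in\cP$ of $A$. Setting
$x=0$ shows that $\sum_ic_i=1$. For example, the star $K_{1,m}$ rooted at
its center is admissible, since $A=(1+x)^m\in\cP$ and $B=1$. Further
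examples are given in Proposition~\ref{prop-adm}.

\begin{thm}\label{thm-main}
Let $H$ be a claw-free graph and $X\subseteq V(H)$. Suppose that
\begin{itemize}
\item[\rm (i)] no triangle of $H$ contains two vertices of $X$;
\item[\rm (ii)] no induced cycle of $H$ of length at least $4$ contains a
vertex of $X$.
\end{itemize}
Let $G$ be the concatenation along $H$ of any admissible rooted graphs
$G_v$, $v\in X$. Then $I(G;x)$ is log-concave. In particular, every
concatenation of admissible rooted graphs along a path has a log-concave
independence polynomial.
\end{thm}
\begin{proof}
Let $A_v=I(G_v-v;x)$ and $B_v=I(G_v-N[v];x)$ for $v\in X$, and let
$A_v=B_v=1$ for the other vertices of $H$. Sorting the independent sets of
$G$ by their intersection $S$ with $V(H)$ gives
$$I(G;x)=\sum_S\ \prod_{v\in S}xB_v(x)\prod_{v\in V(H)\setminus S}A_v(x).$$
Hence $I(G;x)^*=\Phi(H)$ for the weights
$$w_v=\big(A_v^*,\ \ zq\,B_v(zq)A_v(z/q),\ \ zq^{-1}A_v(zq)B_v(z/q),\ \ z^2B_v^*\big).$$
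By Lemma~\ref{lem-LC} we must prove that $\Phi(H)\in\U$.

We first expand $w_v$ in elementary weights. If $v\notin X$, then
$w_v=\varepsilon+z\rho+z^2\delta$. If $v\in X$, take $c_i$ and $p_i$ from
(\ref{adm}) and put $g_i=A_v/p_i$. Then $A_v=p_ig_i$, $B_v=\sum_ic_ig_i$
and $\sum_ic_i=1$, so
$$w_v=z^2B_v^*\,\delta+\sum_ic_ig_i^*\,
\big(p_i^*,\ zq\,p_i(z/q),\ zq^{-1}p_i(zq),\ 0\big).$$
Each $g_i$ has constant term $1$ and only negative zeros, so it is
log-concave. Thus $g_i^*$ and $B_v^*$ lie in $\U$ by Lemma~\ref{lem-LC}.
Moreover, for $p=\sum_ke_kx^k\in\cP$,
\begin{align*}
&\big(p^*,\ zq\,p(z/q),\ zq^{-1}p(zq),\ 0\big)\\
&\qquad=\Big(p^*-\sum_{k\ge 1}ke_kz^{k+1}\chi^{k-1}\Big)\varepsilon
+z\rho+\sum_{k\ge 1}e_kz^{k+1}\sigma_{k-1},
\end{align*}
and the coefficient of $\varepsilon$ lies in $\U$ by Lemma~\ref{lem-P}.
So every $w_v$ is a combination of elementary weights with coefficients in
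$\U$, and the $\sigma_j$ occur only for $v\in X$.

By multilinearity, it now suffices to prove $\Phi(H)\in\U$ when all
weights are elementary and the $\sigma_j$ occur only on $X$. We use
induction on the number of vertices, the null graph giving $\Phi=1$. The
hypotheses on $H$ and $X$ pass to induced subgraphs, and $w_v^0\in\U$ for
every elementary weight.

If some vertex $u$ has weight $\varepsilon$, then $\Phi(H)=\Phi(H-u)$. If
$u$ has weight $\delta$, then every nonzero term has $u\in S\cap S'$, and
$$\Phi(H)=\Phi(H-N[u])\prod_{v\in N(u)}w_v^0.$$
In both cases induction applies. So we may assume that every weight is
$\rho$ or some $\sigma_j$.

Suppose that $H$ has a triangle. By (i), two of its vertices have weight
$\rho$. In every nonzero term both lie in $S\cup S'$. Being adjacent, one
lies in $S$ and the other in $S'$, so the third vertex $v$ lies in
neither. Hence $\Phi(H)=w_v^0\,\Phi(H-v)$, and induction applies again.

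If $H$ has no triangle, then all its degrees are at most $2$ because it is
claw-free. So each component is a path or a cycle of length at least $4$.
A path contributes a factor in $\U$ by Lemma~\ref{lem-path}. By (ii), all
weights on a cycle equal $\rho$, so $S$ and $S'$ must partition it. Its
contribution is $2$ if its length is even and $0$ otherwise. Thus
$\Phi(H)\in\U$.
\end{proof}
\begin{rem}
For $X=\emptyset$ the theorem is Hamidoune's~\cite{Ham90}. The proof then
reduces to the familiar observation that the symmetric difference of two
independent sets of a claw-free graph induces paths and even cycles.
\end{rem}

Following \cite{WZ11}, the {\it centipede} $V_k^{(1)}$ is the caterpillar
with one leaf attached to each of its $k\ge 1$ spine vertices. Its
independence polynomial has only real zeros~\cite{Zhu07}.
\begin{prop}\label{prop-adm}
A graph $G$ with root $v$ is admissible if each component $K$ of $G-v$ is
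of one of the following kinds:
\begin{itemize}
\item[\rm (i)] $I(K;x)$ has only real zeros, and $v$ is adjacent to every
vertex of $K$;
\item[\rm (ii)] $K$ is complete, and $v$ is adjacent to any subset of its
vertices;
\item[\rm (iii)] $K$ is a centipede, and the only neighbor of $v$ in $K$
is an end of its spine.
\end{itemize}
\end{prop}
\begin{proof}
Put $A_K=I(K;x)$ and $B_K=I(K-N(v);x)$, so that $A=\prod_KA_K$ and
$B=\prod_KB_K$. In all three cases $A_K$ and $B_K$ have only real zeros.
Since $\cP$ is closed under products, it remains to write each $B_K/A_K$
as a nonnegative combination of fractions $1/p$, where $p\in\cP$ divides
$A_K$.

(i)\quad Here $B_K=1$. Also $A_K\in\cP$, because
$A_K'(0)=|V(K)|\ge\deg A_K$.

(ii)\quad Here $A_K=1+rx$ and $B_K=1+lx$ with $r\ge 1$ and $0\le l\le r$,
and
\begin{equation}\label{frac}
\frac{1+lx}{1+rx}=\frac{l}{r}+\frac{1-l/r}{1+rx}.
\end{equation}

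(iii)\quad Let $K=V_k^{(1)}$ and $y=x/(1+x)$. Then
$A_K=(1+x)^kI(P_k;y)$ and $B_K=(1+x)^kI(P_{k-1};y)$. If $W$ is the
adjacency matrix of $P_{k+1}$, then
$\det(\mathrm{Id}-\xi W)=I(P_k;-\xi^2)$, since the two sides satisfy the
same recurrence and initial conditions. We compute the diagonal entry of
$(\mathrm{Id}-\xi W)^{-1}$ at an end vertex by Cramer's rule and by the
spectral theorem:
$$\frac{I(P_{k-1};-\xi^2)}{I(P_k;-\xi^2)}=\sum_i\frac{\omega_i}{1-\lambda_i\xi},
\qquad \omega_i\ge 0,\quad\lambda_i\in\mathbb{R}.$$
Averaging over $\pm\xi$ replaces each denominator by
$1-\lambda_i^2\xi^2$. Hence
$$\frac{B_K}{A_K}=\sum_i\frac{\omega_i}{1+\lambda_i^2y}
=\sum_i\omega_i\,\frac{1+x}{1+(1+\lambda_i^2)x}.$$
By (\ref{frac}), this is a nonnegative combination of $1$ and fractions
$1/(1+rx)$ with $r\ge 1$. Each such fraction with a positive coefficient
produces a pole of $B_K/A_K$, so its denominator divides $A_K$.
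\end{proof}

\subsubsection{Caterpillars}
\hspace*{\parindent}
Take $H$ to be a path and $X=V(H)$. Theorem~\ref{thm-main} and
Proposition~\ref{prop-adm} give the following result.
\begin{prop}\label{prop-cat}
\begin{itemize}
\item[\rm (i)] The independence polynomial of every caterpillar is
log-concave, and hence unimodal.
\item[\rm (ii)] More generally, attach to each vertex of a path any number
of leaves and any number of centipedes of any sizes, each centipede being
joined by one edge at an end of its spine. The resulting tree has a
log-concave independence polynomial.
\end{itemize}
\end{prop}
\begin{rem}
Part (i) contains the log-concavity statement of
\cite[Proposition~3.1]{WZ11} and the alternating case of \cite{GH18}. It
strengthens the unimodality obtained in \cite{BES18} to log-concavity,
with no condition on the numbers of leaves. Since $V_1^{(1)}=P_2$, part
(ii) allows any mixture of pendant paths of lengths one and two.
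\end{rem}

\subsubsection{Claw-free Graphs}
\hspace*{\parindent}
Claw-free graphs can serve both as the base and as the attached graphs. By
the theorem of Chudnovsky and Seymour~\cite{CS07}, the independence
polynomial of a claw-free graph has only real zeros, so such graphs may be
used in Proposition~\ref{prop-adm}~(i). Also, condition (ii) of
Theorem~\ref{thm-main} is automatic when $H$ is chordal, for instance when
$H$ is a path, a unit interval graph or the line graph of a tree.
\begin{prop}
Let $H$ be a chordal claw-free graph, and let $X\subseteq V(H)$ contain at
most one vertex of each triangle. Join each $v\in X$ to all vertices of a
new claw-free graph $K_v$. For every choice of the graphs $K_v$, the
resulting graph has a log-concave independence polynomial.
\end{prop}

\subsection{Limits of the Theorem}
\hspace*{\parindent}
Wang and Zhu showed that concatenating copies of one claw-free rooted
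graph along a path gives a polynomial with only real zeros
\cite[Proposition~3.3]{WZ11}. With different claw-free graphs even
log-concavity can fail, so Theorem~\ref{thm-main} needs a hypothesis of
another kind. Nor can caterpillars be replaced by {\it lobsters}, the
trees in which every vertex is within distance $2$ of a fixed path. The
examples below follow the pattern of those in \cite{KL25,Gal25}, where a
second term disturbs the highest coefficients.
\begin{prop}
The independence polynomial fails to be log-concave for
\begin{itemize}
\item[\rm (i)] some concatenation of three claw-free graphs along $P_3$;
\item[\rm (ii)] some tree whose vertices of degree at least $3$ all lie on
one path;
\item[\rm (iii)] some lobster of diameter $4$.
\end{itemize}
\end{prop}
\begin{proof}
For (i) and (ii), attach $P_8$, rooted at an end, to the middle vertex of
$P_3$. Attach to each end of $P_3$ a rooted graph with polynomials $A$ and
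$B$. The independence polynomial of the result is
\begin{equation}\label{ex}
(1+7x+15x^2+10x^3+x^4)(A+xB)^2+x(1+6x+10x^2+4x^3)A^2.
\end{equation}

(i)\quad Use the complete graph $K_{30}$ together with a root adjacent to
$29$ of its vertices. Then $A=1+30x$ and $B=1+x$. The three highest
coefficients of (\ref{ex}) are $1,72,5198$, and $72^2=5184<5198$.

(ii)\quad Use a root with six pendant paths of length two. Then
$A=(1+2x)^6$ and $B=(1+x)^6$. The three highest coefficients of (\ref{ex})
are $1,150,23113$, and $150^2=22500<23113$.

(iii)\quad Join one vertex to the centers of $m$ copies of $P_3$. The
independence polynomial is $(1+3x+x^2)^m+x(1+x)^{2m}$. Its coefficient of
$x^{2m-j}$ is $h_j=\gamma_j+\binom{2m}{j+1}$, where $\gamma_j$ is the
coefficient of $x^j$ in the symmetric polynomial $(1+3x+x^2)^m$.
Comparison with $(1+3x)^m$ and $e^{3mx}$ gives
$3^j\binom mj\le\gamma_j\le(3m)^j/j!$. Take
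$m=\lceil(k+1)(3/2)^k/2\rceil$ and let $k\to\infty$. For
$j\in\{k-1,k,k+1\}$ we have $j^2/m\to 0$, so
$$h_j\sim\frac{(3m)^j}{j!}+\frac{(2m)^{j+1}}{(j+1)!}
\sim\frac{(3m)^j}{j!}\left(1+\Big(\frac32\Big)^{k-j}\right).$$
Therefore $h_{k-1}h_{k+1}/h_k^2\to\frac52\cdot\frac53\cdot\frac14=\frac{25}{24}>1$.
\end{proof}

In (i) and (ii) the two end graphs are admissible, so a single pendant
path of length seven is enough to destroy log-concavity.

\section{Concluding Remarks}
\hspace*{\parindent}
The method of \cite{WZ11} solves a recurrence with constant coefficients
and then examines the factors of the solution. When the attached graphs
vary, that solution is no longer available. We have replaced it by a
positive expansion of $I(G;zq)I(G;z/q)$ into elementary weights, followed
by the invariant cone of Lemma~\ref{lem-path}. This gives no information
about zeros. It also does not cover the general firecracker graphs of
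\cite{WZ11}, spiders with many long legs~\cite{LLYZ}, or arbitrary
well-covered forests~\cite{Lev26b}.

Conditions (i) and (ii) of Theorem~\ref{thm-main} are needed in our proof.
A $4$-cycle with weights $\rho,\sigma_0,\rho,\sigma_0$ in this order has
$\Phi=4q^2+2+4q^{-2}$. Adding the edge between the two vertices of weight
$\sigma_0$ gives $\Phi=3q^2+2+3q^{-2}$. Neither lies in $\U$. These are
only single terms of an expansion, however, and other terms may compensate
for them. We leave two questions open.
\begin{itemize}
\item[(1)] Is $I(G;x)$ log-concave whenever $G$ is obtained from a
claw-free graph by attaching arbitrary numbers of leaves to its vertices?
\item[(2)] Is $I(G;x)$ log-concave for every tree $G$ in which each vertex
of degree at least $3$ is adjacent to a leaf?
\end{itemize}
A positive answer to the second question would include both
Proposition~\ref{prop-cat}~(i) and the log-concavity of well-covered
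trees.

\end{document}
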